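\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Gs}{\mathcal{N}}

\title{Point-source dispersion of inertial particles to all orders,\\ uniformly in the P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The concentration of inertial Brownian particles released from a point into a smooth flow is studied at small Stokes number $\St$. We derive a triangular system of forced advection--diffusion equations in physical space, and prove that its first $N$ members give the concentration of a puff of age of order one with an $L^1$ error $O(\St^{N+1}\Pe^{-N/2})$. The bound is uniform in the P\'eclet number $\Pe\ge1$, in gravity and in the release velocity. It extends down to the instant of release and grows only polynomially with time. For $N=1$ the rate is sharp. A continuous emission is then reduced to an explicit Gaussian near field plus the solution of a single forced advection--diffusion equation. When $\St\,\Pe$ is of order one the error of this description is $O(\St^{5/2})$, whereas the known expansion in $\St^{1/2}$ can be in error by an amount of order $\St^{1/2}$.
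\end{abstract}

\section{Introduction}

Smoke leaving a stack, droplets leaving a nozzle and powder fed into a microfluidic device all pose the same question: given the flow, where is the emitted material found? For tracers the answer lies in a forced advection--diffusion equation, whose consequences for point sources have been studied in detail \cite{CMM}. Particles with inertia lag behind the fluid, settle and cluster \cite{Maxey,BFF}. Their statistics obey a Fokker--Planck equation in both position and velocity, and the concentration alone satisfies no obvious closed equation.

Martins Afonso \& Mazzino \cite{MM}, hereafter MM, approached the point-source problem by a formal expansion in $\St^{1/2}$ at fixed $\Pe$. They obtained the tracer solution plus a correction of order $\St^{1/2}$ forced by a dipole. A formal expansion about neutral buoyancy followed \cite{MG}. Away from sources, formal corrections to the Smoluchowski equation have a long history \cite{Wil,Tit,SB}, as do the related expansions for coloured noise \cite{vK,Fox}. In the regime $\St\,\Pe\sim1$, a diffusion with Maxey's corrected drift was derived in \cite{PSZ,RV}.

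Error estimates are scarcer. At fixed diffusivity there are pathwise approximations of any order on bounded time intervals \cite{BW}, which are not closed equations for the concentration, and total-variation rates for the leading order \cite{SLD}. The closest results are those of Mori, Sintavanuruk \& Van, for heavy particles in periodic flows at $\St\,\Pe=1$. They prove that the drift-corrected diffusion has error $O(\St^2)$ for smooth observables on bounded time intervals \cite{MSV1}, and that, in steady incompressible flows, it gives the stationary density within $O(\St)$ \cite{MSV2}. Neither estimate controls the concentration in a thin plume, whose width vanishes with $\Pe^{-1/2}$.

Our aim is to give equations for this concentration that are accurate to any prescribed order, with a proof, and without any relation between $\St$ and $\Pe$. We measure errors in $L^1$, that is, by the mass which is misplaced. The main result (theorem~\ref{th:puff}) is that $N$ advection--diffusion equations describe a puff of age of order one within $O(\St^{N+1}\Pe^{-N/2})$. At $\St\,\Pe=1$ the first equation alone is thus accurate to $O(\St^{5/2})$ for all bounded observables, and to $O(\St^4)$ for smooth ones. Its $L^1$ error remains small well beyond the diffusive time $\Pe$. Theorem~\ref{th:plume} gives a single forced equation for a continuous source. To our knowledge these estimates are new.

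The method combines three known ideas. The velocity is eliminated path by path, as in the construction of deterministic and random slow manifolds \cite{HS,RDJ}. Averages are closed by the Gaussian integration by parts of Furutsu and Novikov \cite{Fur,Nov}. Rough observables are handled by splitting the time interval in two, as Bally \& Talay did for the Euler scheme \cite{BT}. What we add is a form of the closure that can be repeated indefinitely with uniform bounds, each repetition gaining a factor $\St/\Pe$ at the cost of one spatial derivative.

In \S\,\ref{sec:pos} we set out the model and the balances that the expansion has to respect. Section~\ref{sec:exp} treats an instantaneous release, and \S\,\ref{sec:cont} a continuous one. The results are collected and illustrated in \S\,\ref{sec:conc}. Three appendices contain the supporting estimates.

\section{Position of the problem}\label{sec:pos}

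We adopt the model of MM, a simplified form of the Maxey--Riley equation \cite{MR}. Lengths are measured in units of the flow scale. All velocities are measured in units of the flow speed, whereas MM use the thermal speed for the particle. The position $X$ and covelocity $V$, both in $\mathbb{R}^d$, obey
\begin{equation}\label{dyn}
\dot X=V+\beta u(X,t),\qquad \ep\dot V=-V+\alpha u(X,t)+\ep\alpha g+\sqrt{2\kappa}\,\dot B .
\end{equation}
Here $\ep=\St$, $\kappa=\Pe^{-1}\le1$, $\beta\in[0,3]$ is the added-mass coefficient and $\alpha=1-\beta$. The constant vector $g$ is the dimensionless gravity, and $B$ is a standard Brownian motion, averages over which are written $\av{\cdot}$. The flow $u$ is continuous, and its spatial derivatives of every order $\ge1$ are continuous and bounded. We need neither incompressibility nor bounds on time derivatives. We write $(\nabla u)_{ij}=\partial_ju_i$ and sum over repeated indices.

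A \emph{puff} is released at time $s$ with $X_s=0$ and $V_s=v$. Its joint density is $p^{s,v}(x,v',t)$, its concentration is $P^{s,v}(x,t)$, and $a=t-s$ is its age. A source of unit rate with covelocity distribution $f$, switched on at time zero, produces the \emph{plume}
\begin{equation}\label{plume}
P(x,t)=\int_0^t\ud s\int\ud v\,f(v)\,P^{s,v}(x,t).
\end{equation}

A simple balance shows why an expansion at fixed $\Pe$ is not enough. In unit time inertia displaces a puff by $O(\ep)$, while its width is $\kappa^{1/2}$. The ratio is $\St\,\Pe^{1/2}$. For instance, take $u=0$ and release the particles at rest. Each puff is then Gaussian, with mean $\ep\alpha g[a-\ep(1-\ue^{-a/\ep})]$ and variance $2\kappa\int_0^a(1-\ue^{-z/\ep})^2\ud z$ in each direction. At $t=1$, the masses of the plume above and below the source differ by an amount comparable to $\min(1,|\alpha g|\,\St\,\Pe^{1/2})$. The concentration found by MM is symmetric in this case. In the regime $\St\,\Pe\sim1$ that they consider for applications, its error is therefore of order $\St^{1/2}$ and not $\St$. To obtain uniform results we shall leave the noise-free motion unexpanded.

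The scales that we need are
\begin{equation}\label{scales}
\theta=\min(a,\ep),\quad \hat a=\min(a,1),\quad \chi=(1-\ue^{-a/\ep})^2,\quad
\mu=\frac{\kappa\theta^3}{\ep^2},\quad \sigma^2=\frac{\kappa\theta^2\hat a}{\ep^2}.
\end{equation}
Up to unit age, $\sigma$ is the width of the puff, and $\mu^{1/2}$ is the distance that thermal motion covers in the time $\theta$. Writing $\asymp$ for equality up to bounded factors, we have $\chi\asymp\theta^2/\ep^2$ and
\begin{equation}\label{ratios}
\mu\asymp\kappa\theta\chi,\qquad \frac{\mu}{\sigma^2}=\frac{\theta}{\hat a},\qquad
\frac{\mu}{\sigma}\le\ep\Big(\frac{2\kappa}{\hat a+\ep}\Big)^{1/2}.
\end{equation}

Throughout, $\ep\le\ep_0$. Bounds on derivatives are meant up to an arbitrary order fixed in advance, and only finitely many orders are used for a given $N$. The threshold $\ep_0$ and the constants $C$, $c$ depend on that order, on $N$, on $d$ and on the bounds for the derivatives of $u$. Unless otherwise stated, they do not depend on $\ep$, $\kappa$, $g$, $v$, $s$ or $t$.

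\section{Expansion at small inertia}\label{sec:exp}

In this section $s$ and $v$ are fixed, and time integrals without limits run over $[s,t]$.

\subsubsection*{$\bullet$ Elimination of the covelocity}

Let $\eta$ be the Ornstein--Uhlenbeck process $\ep\dot\eta=-\eta+\sqrt{2\kappa}\dot B$, $\eta_s=0$. Its components are independent, with covariance
\[
Q(r,r')=\frac{\kappa}{\ep}\big(\ue^{-|r-r'|/\ep}-\ue^{-(r+r'-2s)/\ep}\big).
\]
For $s\le r,r'\le t$ this gives
\begin{equation}\label{Q}
0\le Q(r,r')\le\frac{2\kappa\theta}{\ep^2}\,\ue^{-|r-r'|/\ep},\qquad \int Q(t,r)\,\ud r=\kappa\chi .
\end{equation}
The difference $Y=V-\eta$ follows from (\ref{dyn}):
\begin{equation}\label{Y}
Y_q=\tilde v_q+\frac{\alpha}{\ep}\int_s^q\ue^{-(q-q')/\ep}u(X_{q'},q')\,\ud q',\qquad
\tilde v_q=\ue^{-(q-s)/\ep}v+\ep\alpha g\,(1-\ue^{-(q-s)/\ep}).
\end{equation}
Put $(\Lag z)_q=\beta z_q+\alpha\ep^{-1}\int_s^q\ue^{-(q-q')/\ep}z_{q'}\ud q'$. A particle that had covelocity $v$ at time $s$ and is found at $x$ at time $t$ has a path which satisfies
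\begin{equation}\label{bvp}
X_q=x-\int_q^t\big[\eta+\tilde v+\Lag u(X)\big]_{q'}\,\ud q',\qquad s\le q\le t .
\end{equation}
Appendix~\ref{app:A} shows that (\ref{bvp}) has exactly one solution for every $x$ and every continuous $\eta$. Hence $Y_t$ is a functional $Y(x,\eta)$, and the exact velocity of the particle is
\begin{equation}\label{exact}
\dot X_t=\eta_t+\beta u(X_t,t)+Y(X_t,\eta).
\end{equation}
We also need the response matrix $J_r=\delta X_t/\delta\eta_r$, taken at fixed initial data. Evaluated on the path (\ref{bvp}), it too is a functional of $(x,\eta)$.

Let $\partial_r$ be the derivative with respect to $\eta_r$ at fixed $x$. Let $\partial^m$ be any product of $m$ operators chosen among $\nabla,\partial_{r_1},\partial_{r_2},\dots$, and let $r_*$ be the smallest of $t$ and the times $r_i$ that occur in it. For a constant $\lambda\ge1$, appendix~\ref{app:A} proves
\begin{align}
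|\partial^mY|&\le C\ue^{-(t-r_*)/2\ep}&&(m\ge1),\label{bY}\\
|\partial^m(J_r-I)|&\le C(t-r)\,\ue^{(m+1)\lambda(t-r)}\,\ue^{-(r-r_*)_+/2\ep}&&(m\ge0).\label{bJ}
\end{align}
We say that a functional $F(x,\eta)$ has \emph{short memory} if, for some $c\in(0,\frac12]$,
\begin{equation}\label{sm}
|\partial^mF|\le C\ue^{-c(t-r_*)/\ep}\qquad(m\ge0).
\end{equation}

\subsubsection*{$\bullet$ The closure step}

Suppose that $F$ obeys (\ref{sm}) for $m\ge1$. Then
\[
F(x,\eta)=F(x,0)+\int F^i_r\,\eta^i_r\,\ud r,\qquad F^i_r(x,\eta)=\int_0^1(\partial^i_rF)(x,z\eta)\,\ud z .
\]
Set $x=X_t$, multiply by a test function $\varphi(X_t)$ and average. The Gaussian formula $\av{\eta^i_rH}=\int Q(r,r')\av{\delta H/\delta\eta^i_{r'}}\ud r'$ gives the exact identity
\begin{equation}\label{step}
\av{F(X_t,\eta)\varphi(X_t)}=\av{F(X_t,0)\varphi(X_t)}+\mu\av{F'\varphi(X_t)+F''_j\,\partial_j\varphi(X_t)},
\end{equation}
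where the following functionals are evaluated at $(X_t,\eta)$:
\begin{equation}\label{FF}
\begin{split}
F'&=\frac1\mu\iint Q(r,r')\big[\partial^i_{r'}F^i_r+(J_{r'})_{ji}\,\partial_jF^i_r\big]\,\ud r\,\ud r',\\
F''_j&=\frac1\mu\iint Q(r,r')\,(J_{r'})_{ji}\,F^i_r\,\ud r\,\ud r' .
\end{split}
\end{equation}

The key point is that \emph{$F'$ and $F''$ have short memory}. To see this, apply $\partial^m$ to either integrand and use Leibniz's rule. The factor $F_r$ decays exponentially in $t-r$, and $Q$ decays in $|r-r'|$. The factor that receives $\partial_{r_*}$ decays in $t-r_*$ or in $(r'-r_*)_+$. By (\ref{Q}), (\ref{bJ}), (\ref{sm}) and the triangle inequality, the result is at most
\[
C\frac{\kappa\theta}{\ep^2}\exp\Big[-\frac c\ep\max(t-r,\,t-r',\,t-r_*)+(m+2)\lambda(t-r')\Big].
\]
If $(m+2)\lambda\ep\le c/4$, the exponent does not exceed $-c[(t-r)+(t-r')+(t-r_*)]/4\ep$. Each of the two integrations then yields a factor $C\theta$. Since $\mu=\kappa\theta^3/\ep^2$, we recover (\ref{sm}) with $c/4$ in place of $c$. The step (\ref{step}) can therefore be repeated any prescribed number of times.

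\subsubsection*{$\bullet$ The flux at all orders}

Put $h(x,t)=Y(x,0)$ and $U=h+\beta u$, and test (\ref{exact}) against a vector field $\psi(X_t)$. The term $\eta_t$ gives
\[
\av{\eta_t\cdot\psi}=\kappa\chi\av{\nabla\cdot\psi}+\av{\int Q(t,r)\,(J_r-I)_{ji}\,\ud r\;\partial_j\psi_i}.
\]
By (\ref{Q}) and (\ref{bJ}), the last integral is $\mu$ times a functional with short memory. To the term $Y$ we apply (\ref{step}), as (\ref{bY}) allows. Thus
\begin{equation}\label{flux}
\av{\dot X_t\cdot\psi}=\av{U\cdot\psi}+\kappa\chi\av{\nabla\cdot\psi}+\mu\sum_{|\gamma|\le1}\av{F_\gamma\cdot\partial^\gamma\psi},
\end{equation}
where $\gamma$ is a multi-index and the $F_\gamma$ have short memory.

Now apply (\ref{step}) to the last sum, then to the remainder, and so on, $N$ times in all. With $\psi=\nabla\Phi$ we obtain
\begin{equation}\label{master}
\frac{\ud}{\ud t}\av{\Phi(X_t)}=\sum_{n=0}^{N-1}\av{(A_n\Phi)(X_t)}+\mu^{N+1}\sum_{1\le|\gamma|\le N+2}\av{F_{N\gamma}\,\partial^\gamma\Phi(X_t)},
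\end{equation}
where the $F_{N\gamma}$ have short memory and
\begin{equation}\label{An}
A_0=(U+\kappa b)\cdot\nabla+\kappa K_{ij}\partial_i\partial_j,\qquad
A_n=\mu^{n+1}\sum_{1\le|\gamma|\le n+2}F_{n\gamma}(x,0)\,\partial^\gamma\quad(n\ge1).
\end{equation}
The fields $\kappa b$ and $\kappa(K-\chi I)$ come from the values at $\eta=0$ of the functionals $\mu F_\gamma$ in (\ref{flux}). Consequently
\begin{equation}\label{Kb}
K=\chi\,[I+O(\theta)],\qquad b=O(\theta\chi),
\end{equation}
and the $O$-terms obey the same bounds after spatial differentiation. In particular, $A_0$ is elliptic for $a>0$ if $\ep_0$ is small. All coefficients are continuous in time, and (\ref{FF}) determines them from the response of the noise-free trajectories.

\subsubsection*{$\bullet$ The leading operator}

The coefficients of $A_0$ obey closed equations. Write $\mathrm D_t=\partial_t+U\cdot\nabla$ and $\Gamma=I+\ep\nabla h$. Since $h$ is the covelocity along noise-free trajectories, it satisfies (\ref{eh}) below. It follows that the slip $w=V-h(X,t)$ obeys
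\[
\dot X=U+w,\qquad \ep\dot w=-\Gamma w+\sqrt{2\kappa}\,\dot B,\qquad w_s=0 .
\]
Multiply the noise by a parameter $z$ and expand about any noise-free trajectory, with the initial data held fixed: $X=X^0+zX^1+z^2X^2+\dots$ and $w=zw^1+z^2w^2+\dots$. On the one hand $w=\eta_t+Y(X_t,\eta)-Y(X_t,0)$, so comparison with (\ref{FF}) at $\eta=0$ shows that $\kappa K_{ij}=\langle w^1_iX^1_j\rangle$ and $\kappa b=\av{w^2}$. On the other hand,
\[
\dot X^1=(\nabla U)X^1+w^1,\quad \ep\dot w^1=-\Gamma w^1+\sqrt{2\kappa}\dot B,\quad
\ep\dot w^2=-\Gamma w^2-\ep\,w^1_jX^1_k\,\partial_j\partial_kh .
\]
With $\Sigma_{ij}=(\ep/\kappa)\langle w^1_iw^1_j\rangle$, It\^o's formula gives
\begin{subequations}\label{fields}
\begin{align}
\ep\mathrm D_th+h&=\alpha(u+\ep g),\label{eh}\\
\ep\mathrm D_t\Sigma+\Gamma\Sigma+\Sigma\Gamma^{\mathsf T}&=2I,\\
\ep\mathrm D_tK+\Gamma K-\ep K(\nabla U)^{\mathsf T}&=\Sigma,\\
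\ep\mathrm D_tb+\Gamma b&=-\ep K_{jk}\partial_j\partial_kh .
\end{align}
\end{subequations}
At $t=s$ we have $h=v$, and the other three fields vanish. These equations do not contain $\Pe$.

\subsubsection*{$\bullet$ The hierarchy and its error}

With an asterisk denoting the adjoint, define $\rho_0,\rho_1,\dots$ by
\begin{equation}\label{hier}
\begin{aligned}
&\partial_t\rho_0+\nabla\cdot[(U+\kappa b)\rho_0]-\kappa\,\partial_i\partial_j(K_{ij}\rho_0)=0,&&\rho_0|_{t=s}=\delta(x),\\
&\partial_t\rho_n+\nabla\cdot[(U+\kappa b)\rho_n]-\kappa\,\partial_i\partial_j(K_{ij}\rho_n)=\sum_{j=1}^nA_j^*\rho_{n-j},&\quad&\rho_n|_{t=s}=0 .
\end{aligned}
\end{equation}
Let $G(t,r)$ be the propagator of the first equation, which is a contraction in $L^1$. Let $P_F=\av{F\,\delta(x-X_t)}$ and $e_N=P^{s,v}-\sum_{n<N}\rho_n$. Testing (\ref{master}) and (\ref{hier}) against a solution of the backward equation $\partial_r\Phi+A_0\Phi=0$ gives
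\begin{equation}\label{duh}
e_N(t)=\int G(t,r)\Big[\sum_{j=1}^{N-1}A_j^*e_{N-j}+R_N\Big](r)\,\ud r,\qquad
R_N=\mu^{N+1}\sum_\gamma(-\partial)^\gamma P_{F_{N\gamma}} .
\end{equation}

We use norms built on the value of $\sigma$ at the final time $t$. For $k\ge0$ let $\|\phi\|_k=\sum_{|\gamma|\le k}\sigma^{|\gamma|}\|\partial^\gamma\phi\|_{L^1}$. Let $\|\phi\|_{-k}$ be the infimum of the sum of the total variations of measures $\phi_\gamma$ such that $\phi=\sum_{|\gamma|\le k}\sigma^{|\gamma|}\partial^\gamma\phi_\gamma$. Appendix~\ref{app:B} establishes two facts.
\begin{itemize}
\item[(S1)] If $F$ has short memory, then $\|P_F(t)\|_k\le C$ for every $k\ge0$.
\item[(S2)] For all integers $k,k'$, and times $r\le r'$ in $[t-\hat a,t]$, we have $\|G(r',r)\phi\|_k\le C\|\phi\|_k$. If moreover $t-r\ge\hat a/2$, then $\|G(t,r)\phi\|_{k'}\le C\|\phi\|_k$.
\end{itemize}
By (\ref{An}) and (\ref{ratios}), at every time in $[s,t]$ and for every integer $k$,
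\begin{equation}\label{bA}
\|A_j^*\phi\|_k\le C\frac{\theta}{\hat a}\Big(\frac\mu\sigma\Big)^j\|\phi\|_{k+j+2},\qquad
\|R_N\|_{-N-2}\le C\frac{\theta}{\hat a}\Big(\frac\mu\sigma\Big)^N .
\end{equation}
Here $\theta$ and $\mu$ have their final values, which are the largest. By (S1), the bound on $R_N$ holds in every norm at times in $[t-\hat a/2,t]$, where $\theta$, $\mu$ and $\sigma$ are comparable to their final values.

I) Let $a\le1$. We show by induction on $N$, for all final times at once, that
\begin{equation}\label{ind}
\sup_{s\le r\le t}\|e_N(r)\|_{-3N}\le C\theta\Big(\frac\mu\sigma\Big)^N,\qquad
\|e_N(t)\|_k\le C\theta\Big(\frac\mu\sigma\Big)^N\quad(k\ge0).
\end{equation}
By (\ref{bA}) and the induction hypothesis, which is not needed for $N=1$, the bracket in (\ref{duh}) is at most $C(\theta/a)(\mu/\sigma)^N$ in the norm $\|\cdot\|_{-3N}$. The first part of (S2) then gives the first bound. For the second, split the integral at the age $a/2$. On the earlier half use the second part of (S2). On the later half the bracket has the same bound in every norm, by the induction hypothesis applied at time $r$, and the first part of (S2) suffices.

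II) Let $a>1$. Now $\sigma=\kappa^{1/2}$ and $\mu/\sigma=\ep\kappa^{1/2}$ at all ages $\ge1$. For $k\ge0$ and $s+1\le r\le t$ we have $\|G(t,r)\phi\|_k\le C\|\phi\|_k$, however long the interval. Indeed, the $L^1$ norm does not grow up to time $t-1$, and (S2) applies on the last unit of time. Restart (\ref{duh}) at $s+1$ and use (\ref{ind}). If $E_N$ is the supremum of $\|e_N\|_k$ over ages in $[1,a]$, with $k$ increased as needed on the right-hand side, then
\[
E_N\le C\ep a\Big[(\ep\kappa^{1/2})^N+\sum_{j=1}^{N-1}(\ep\kappa^{1/2})^jE_{N-j}\Big].
\]
By induction, $E_N\le C\ep a\,(\ep\kappa^{1/2})^N(1+\ep a)^{N-1}$. Together with (\ref{ratios}), the two cases prove the following.

\begin{theorem}\label{th:puff}
For every $N\ge1$ there are $\ep_0>0$ and $C$, depending only on $N$, $d$ and bounds on finitely many spatial derivatives of $u$, such that for $\St\le\ep_0$, $\Pe\ge1$, any $g$, any $v$ and any age $a=t-s>0$,
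\begin{equation}\label{main}
\Big\|P^{s,v}(t)-\sum_{n<N}\rho_n(t)\Big\|_{L^1}\le C\,\frac{\St^{N+1}}{\Pe^{N/2}}\Big[(a+\St)^{-N/2}+a\,(1+\St\,a)^{N-1}\Big].
\end{equation}
\end{theorem}

For a fixed observable with three bounded derivatives no factor $\sigma^{-1}$ is lost, because the backward equation preserves such bounds over bounded times. Equation (\ref{master}) with $N=1$ then shows that the error of $\rho_0$ is $O(\mu^2)=O(\St^2\Pe^{-2})$ on bounded time intervals.

\subsubsection*{$\bullet$ The first neglected order}

To see that the rate for $N=1$ is attained, fix $s$, $v$ and $g$, and let $a\to0$ and $\ep/a\to0$. We need the third-order part of $A_1$, which arises when both integrations by parts differentiate the test function. In this limit (\ref{bY}) and (\ref{bJ}) justify, by dominated convergence, replacing undifferentiated factors $J$ by $I$ and freezing $\nabla\nabla u$ at $(0,s)$.

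Each integration by parts then perturbs a component of $\eta_r$ by $\int Q(r,r')\,\ud r'\simeq\kappa(2-\ue^{-(t-r)/\ep})$. By (\ref{bvp}), this displaces the path at time $q=t-\ep z$ by $-\kappa\ep\Psi(z)$, where $\Psi(z)=2z-1+\ue^{-z}$. To leading order $J_r-I=\int_r^t(1-\alpha\ue^{-(t-q)/\ep})\nabla u(X_q,q)\,\ud q$, and $\int_s^qQ(t,r)\,\ud r=\kappa\ue^{-z}$. The contributions of $\eta_t$ and of $Y$ to the coefficient of $\mu^2(\partial_j\partial_ku_i)\partial_i\partial_j\partial_k$ are therefore, respectively,
\[
-\int_0^\infty\ue^{-z}(1-\alpha\ue^{-z})\Psi\,\ud z=\frac\alpha3-\frac32,\qquad
\frac\alpha2\int_0^\infty\ue^{-z}\Psi^2\,\ud z=\frac{8\alpha}3 .
\]
Their sum is $\frac32(1-2\beta)$.

Let $x_0(t)$ be the noise-free trajectory from the source and $n$ a unit vector. Test $\rho_1(t)=\int G(t,r)A_1^*\rho_0(r)\,\ud r$ against $\sin[n\cdot(x-x_0(t))/\sigma]$. In the variables $y=(x-x_0(r))/\sigma$ and $\tau=(r-s)/a$, the drift of $A_0$ is $o(1)(1+|y|)$, its diffusivity tends to $I$ for $\tau>0$, and the derivatives of both tend to zero. Hence $\rho_0$ tends to the heat kernel, and the backward solution tends to $\ue^{\tau-1}\sin(n\cdot y)$ together with its derivatives. The terms of $A_1$ of order below three are smaller by a factor $\sigma$. Thus the integral of $\rho_1$ against the test function is
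\[
\Big[-\frac{3}{2\ue}(1-2\beta)\,n_in_jn_k\,\partial_j\partial_ku_i(0,s)+o(1)\Big]\frac{a\mu^2}{\sigma^3},\qquad \frac{a\mu^2}{\sigma^3}=\ep^2\Big(\frac\kappa a\Big)^{1/2}.
\]
By theorem~\ref{th:puff}, $e_2=O(\ep^3\kappa/a)$ is negligible in comparison. We conclude:

\begin{proposition}\label{pr:sharp}
As $a\to0$ and $\St/a\to0$, uniformly in $\Pe\ge1$,
\[
\|P^{s,v}-\rho_0\|_{L^1}\ge\Big[\frac{3}{2\ue}\,|1-2\beta|\max_{|n|=1}|n_in_jn_k\,\partial_j\partial_ku_i(0,s)|-o(1)\Big]\frac{\St^2}{(\Pe\,a)^{1/2}} .
\]
\end{proposition}

\subsubsection*{$\bullet$ The joint density}

The dependence on the covelocity can be recovered from the concentration. Let $M$ be the centred Gaussian density with covariance $Q_tI$, where $Q_t=Q(t,t)$. The following is proved in appendix~\ref{app:C}.

\begin{proposition}\label{pr:joint}
With $w=v'-h(x,t)$, and under the hypotheses of theorem~\ref{th:puff},
\begin{equation}\label{joint}
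\Big\|p^{s,v}-M(w)\Big[P^{s,v}-\frac{\kappa\chi}{Q_t}\,w\cdot\nabla P^{s,v}\Big]\Big\|_{L^1(\ud x\,\ud v')}\le C\,\frac{\min(a,\St)}{\min(a,1)} .
\end{equation}
\end{proposition}

For $a\gg\ep$ we have $\kappa\chi/Q_t\simeq\ep$, which reproduces the gradient term of MM. Their other term linear in the covelocity comes from expanding $M(v'-h)$ in powers of $h\simeq\alpha u$. The parameter of that expansion is $(\St\,\Pe)^{1/2}$, which (\ref{joint}) does not require to be small.

\section{Continuous emission}\label{sec:cont}

From now on $t\le T$, and the constants may depend on $T$. Integrating (\ref{main}) over $s$ and $v$ gives the plume (\ref{plume}), for any $f$, with an $L^1$ error of order
\begin{equation}\label{plumeN}
\frac{\St^2}{\Pe^{1/2}}\quad(N=1),\qquad \frac{\St^3}{\Pe}\log\frac1\St\quad(N=2),\qquad \St^2\Big(\frac{\St}{\Pe}\Big)^{N/2}\quad(N\ge3).
\end{equation}
This superposition involves different coefficients for different releases. We now replace it by one equation. We assume that $u$, $\ep g$ and $\ep\int|v|f\,\ud v$ are bounded, and let the constants depend on these bounds.

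\subsubsection*{$\bullet$ Loss of memory of the release}

Let $\bar h,\bar\Sigma,\bar K,\bar b$ be fields on $\mathbb R^d\times[0,T]$, independent of $s$ and $v$. Suppose that they and their spatial derivatives are uniformly bounded, and that $\bar K+\bar K^{\mathsf T}\ge I$. Suppose also that they satisfy (\ref{fields}) up to residuals which, with their spatial derivatives, are $O(\varpi)$. They define $\bar U$, $\bar A_0$ and $\bar G$. The choice $\varpi=0$ is always available: extend $u$ by $u(x,0)$ to negative times and take the fields of a fictitious release with $s=-1$ and $v=0$.

The difference $\phi$ between one of the four fields and its barred counterpart obeys an equation of the form
\[
\ep\mathrm D_t\phi+(j+\ep\Lambda)\phi=H,\qquad j=1\text{ or }2 .
\]
Here $\Lambda$ is a linear map with bounded smooth coefficients. The forcing $H$ is the residual plus terms linear in the differences that precede $\phi$ in (\ref{fields}) and in their derivatives. Spatial differentiation only adds terms $O(\ep)$ to the damping. Integration along characteristics therefore gives
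\[
\|\phi(t)\|_{C^m}\le C\ue^{-3a/4\ep}\|\phi(s)\|_{C^m}+\frac C\ep\int_s^t\ue^{-3(t-r)/4\ep}\|H(r)\|_{C^m}\,\ud r .
\]
Taking the four equations in turn, we find that all the differences are at most $C[(1+|v|)\ue^{-a/2\ep}+\varpi]$. Set
\begin{equation}\label{astar}
a_*=6\,\St\log(\Pe/\St),\qquad t_*=s+a_* .
\end{equation}
After $t_*$ the differences are $O(D_v)$, where $D_v=(1+|v|)(\ep\kappa)^3+\varpi$.

For $t>t_*$ we have $\sigma^2\asymp\kappa a$ and
\[
\rho_0(t)-\bar G(t,t_*)\rho_0(t_*)=\int_{t_*}^t\bar G(t,r)\,(A_0^*-\bar A_0^*)\rho_0(r)\,\ud r .
\]
Property (S2) holds for $\bar G$ as well. Use the smoothing of $\bar G$ when $r\le t-\hat a/2$, and the bound $\|\rho_0(r)\|_2\le C$ otherwise. The result is
\begin{equation}\label{forget}
\|\rho_0(t)-\bar G(t,t_*)\rho_0(t_*)\|_{L^1}\le CaD_v(\sigma^{-1}+\kappa\sigma^{-2})\le CD_v\,\kappa^{-1/2}.
\end{equation}
Its average over $f$ is at most $C(\ep^2\kappa^{1/2}+\varpi\kappa^{-1/2})$.

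\subsubsection*{$\bullet$ The near field}

Young puffs are almost Gaussian. Let $\Gs^{s,v}$ be the Gaussian density with mean $x_0+x_2$ and covariance $S$, where
\begin{equation}\label{gauss}
\begin{gathered}
\dot x_0=U,\qquad \dot S=(\nabla U)S+S(\nabla U)^{\mathsf T}+\kappa(K+K^{\mathsf T}),\\
\dot x_2=(\nabla U)x_2+\tfrac12S_{jk}\partial_j\partial_kU+\kappa b .
\end{gathered}
\end{equation}
The coefficients are evaluated at $(x_0,t)$, and all three quantities vanish at $t=s$. In the notation of \S\,\ref{sec:exp}, $x_0=X^0$, $S$ is the covariance of $X^1$, and $x_2=\av{X^2}$. They can therefore be computed from (\ref{dyn}) by ordinary differential equations alone. By (\ref{Kb}), $S\asymp\sigma^2I$ and $|x_2|\le C\sigma^2$.

The residual of $\Gs=\Gs^{s,v}$ is
\[
\mathcal R=\partial_t\Gs-A_0^*\Gs=-\nabla\cdot(W\Gs)+\partial_i\partial_j(W'_{ij}\Gs),
\]
where $W'=\kappa[K(x_0)-K(x)]$ and
\[
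W=-[U(x)-U(x_0)-\nabla U(x_0)(x-x_0)]+\tfrac12S_{jk}\partial_j\partial_kU(x_0)-\kappa[b(x)-b(x_0)].
\]
The spatial derivatives of $\kappa K$ and $\kappa b$ are $O(\mu)$, and $\mu\le\sigma^2$. Hence $\|\mathcal R\|_{L^1}\le C\sigma$, and the $L^1$ contraction gives
\begin{equation}\label{near}
\|\rho_0-\Gs\|_{L^1}\le C\kappa^{1/2}a^{3/2}.
\end{equation}

The residual is smaller when tested against smooth functions. Put $\xi=x-x_0-x_2$. Up to powers of $1+|\xi|/\sigma$ in the remainders,
\[
W=-\tfrac12(\xi_j\xi_k-S_{jk})\partial_j\partial_kU(x_0)+O(\sigma^3),\qquad W'=-\kappa\,\xi\cdot\nabla K(x_0)+O(\sigma^4).
\]
Now $\xi\Gs=-S\nabla\Gs$ and $(\xi\xi^{\mathsf T}-S)\Gs=S(\nabla\nabla\Gs)S$. Integration by parts thus gives
\begin{equation}\label{weak}
\Big|\int\mathcal R\,\Phi\,\ud x\Big|\le C\big(\sigma^3\|\nabla\Phi\|_\infty+\sigma^4\|\nabla^2\Phi\|_\infty+\sigma^4\|\nabla^3\Phi\|_\infty\big).
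\end{equation}

Let $\tau=t-t_*>0$ and $|\varphi|\le1$. Evolve $\varphi$ backwards with $\bar A_0$ from $t$ to $t_*$, and then with $A_0$ down to $s$. By appendix~\ref{app:B}, the resulting function satisfies $\|\nabla^j\Phi\|_\infty\le C(\kappa\tau)^{-j/2}$ on $[s,t_*]$ for $j=1,2,3$. Integrate (\ref{weak}) over this interval, on which $\sigma^2\le\kappa a_*$. Combining the outcome with (\ref{near}), we obtain
\begin{equation}\label{far}
\|\bar G(t,t_*)(\rho_0-\Gs)(t_*)\|_{L^1}\le C\min\big(\kappa^{1/2}a_*^{3/2},\ \kappa a_*^{5/2}\tau^{-1/2}+\kappa^{1/2}a_*^3\tau^{-3/2}\big).
\end{equation}
The integral of the right-hand side over $0<\tau<T$ is $O(\kappa^{1/2}a_*^{5/2})$, as is the integral of (\ref{near}) over the ages $a<\min(a_*,T)$.

\subsubsection*{$\bullet$ The forced equation}

Define the near field by
\begin{equation}\label{Pnear}
P_{\rm near}(x,t)=\int_0^{\min(t,a_*)}\ud a\int\ud v\,f(v)\,\Gs^{t-a,v}(x,t).
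\end{equation}
Let $P_{\rm far}$ vanish for $t\le a_*$, and afterwards solve
\begin{equation}\label{Pfar}
\partial_tP_{\rm far}+\nabla\cdot[(\bar U+\kappa\bar b)P_{\rm far}]-\kappa\,\partial_i\partial_j(\bar K_{ij}P_{\rm far})=\int\ud v\,f(v)\,\Gs^{t-a_*,v}(x,t).
\end{equation}
By Duhamel's formula, $P_{\rm far}$ is the superposition of the functions $\bar G(t,t_*)\Gs^{s,v}(t_*)$ over $v$ and over $0<s<t-a_*$. Adding the errors (\ref{plumeN}) for $N=1$, (\ref{forget}), (\ref{near}) and (\ref{far}) proves the following.

\begin{theorem}\label{th:plume}
Under the hypotheses of this section, for $\St\le\ep_0$, $\Pe\ge1$ and $t\le T$,
\begin{equation}\label{main2}
\|P-P_{\rm near}-P_{\rm far}\|_{L^1}\le C\Big[\frac{\St^2+a_*^{5/2}}{\Pe^{1/2}}+\varpi\,\Pe^{1/2}\Big].
\end{equation}
For $\varpi=0$ the error is $O(\St^2\Pe^{-1/2})$ throughout the range $1\le\Pe\le\exp(\St^{-1/5})$.
\end{theorem}

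\section{Conclusions}\label{sec:conc}

The concentration of a puff is given to any order by the hierarchy (\ref{hier}), with the error (\ref{main}). Its joint density follows from (\ref{joint}). The concentration of a plume is given to any order by superposition, with the errors (\ref{plumeN}), or more economically by the Gaussian near field (\ref{Pnear}) and the single equation (\ref{Pfar}). In the latter the point source is replaced by a virtual one, displaced along the noise-free trajectory and spread by diffusion. A release velocity $v$ shifts this source by about $\St\,v$. For thermal release velocities at fixed $\Pe$ the shift is $O(\St^{1/2})$, which accounts for the dipole of MM.

The coefficients of (\ref{Pfar}) become explicit if $g$ is bounded and $u$ has bounded derivatives in time as well as in space. Put $\mathrm D=\partial_t+u\cdot\nabla$, $a_{\rm f}=\mathrm Du-g$ and $E=\frac12(\nabla u+\nabla u^{\mathsf T})$. Iteration of (\ref{fields}) gives
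\begin{equation}\label{explicit}
\begin{gathered}
\bar U=u-\St\,\alpha\,a_{\rm f}+\St^2\alpha\,(\mathrm Da_{\rm f}+\alpha\,a_{\rm f}\cdot\nabla u)+\dots,\\
\tfrac12(\bar K+\bar K^{\mathsf T})=I+\St\,(2\beta-1)E+\dots,\qquad \bar b=-\St\,\alpha\,\partial_j\partial_ju+\dots
\end{gathered}
\end{equation}
The first correction to $\bar U$ is Maxey's \cite{Maxey}. The first corrections to $\bar K$ and $\bar b$ have the form known from formal theories for $\beta=0$ \cite{Wil,Tit} and for $\beta=1$ \cite{Fox}. Truncating all four fields after $\St^n$ leaves $\varpi=O(\St^{n+1})$. When $\St\,\Pe\sim1$, theorem~\ref{th:plume} therefore guarantees an error $O(\St^{3/2})$ for $n=1$ and $O(\St^{5/2})$ for $n=2$. In this regime gravity and the inertial drift already affect the concentration at order $\St^{1/2}$.

As an illustration, consider the lead powder in a water-filled microchannel discussed by MM, for which $\St\approx2\times10^{-5}$, $\Pe\approx4\times10^4$ and $\beta\approx0.13$. With their Stokes time of $2\times10^{-5}\,$s, the settling speed is about $1.7\times10^{-4}\,\mathrm{m\,s^{-1}}$. This exceeds the flow speed of $10^{-4}\,\mathrm{m\,s^{-1}}$, so settling cannot be treated as a perturbation. Our estimates allow for this, provided that the unexpanded fields (\ref{fields}) are used. The near field lasts for $a_*\approx3\times10^{-3}$ flow times. The factors that multiply $C$ are about $2\times10^{-12}$ in (\ref{plumeN}) with $N=1$, and $2\times10^{-9}$ in (\ref{main2}) with $\varpi=0$. The correction retained by MM is of order $5\times10^{-3}$.

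Some limits of the analysis should be kept in mind. The constants $C$ and $\ep_0$ have not been evaluated. The joint density is controlled only to the order shown in (\ref{joint}). Stationary states, which are the subject of \cite{MSV2}, are not covered. Finally, the estimates concern the model (\ref{dyn}) in unbounded space, without walls or the history force.

\appendix

\section{Dependence of the trajectory on the noise}\label{app:A}

Put $\lambda=1+2(\beta+4|\alpha|)\sup|\nabla u|$. For $m\ge1$ with $m\lambda\ep\le\frac14$, and $r_*\le t$, introduce the weight
\[
\omega(q)=\exp\big[m\lambda(t-q)-(q-r_*)_+/2\ep\big].
\]
For $q'\le q$ we have $\omega(q')\le\omega(q)\,\ue^{3(q-q')/4\ep}$. Hence $|z|\le\omega$ implies $|\Lag z|\le(\beta+4|\alpha|)\omega$. Moreover $\int_q^t\omega\le\omega(q)/\lambda$. Along any path, the linear map
\begin{equation}\label{op}
z\mapsto\int_q^t[\Lag((\nabla u)z)]_{q'}\,\ud q'
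\end{equation}
therefore has norm at most $\frac12$ for the norm $\sup|z|/\omega$.

Taking $m=1$ and $r_*=t$ shows that (\ref{bvp}) is a contraction. Its solution is unique, and by the implicit function theorem it is a smooth function of $x$ and of the bounded function $q\mapsto\int_q^t\eta$.

Each derivative $\partial^mX$ solves a linear equation with the operator (\ref{op}). The forcing is $I$ for $\nabla X$, and $-I\,\mathbf 1_{q<r}$ for $\partial_rX$. Both are bounded by $C\omega$. For $m\ge2$ the forcing is obtained by applying $\int_q^t\Lag$ to products of lower derivatives of $X$ with bounded derivatives of $u$. In each product the orders add up to $m$, and if there is any $\eta$-derivative one factor carries $r_*$. By induction the forcing is bounded by $C\omega$, so that
\begin{equation}\label{bX}
|\partial^mX_q|+|\partial^m[u(X_q,q)]|+|\partial^m[\nabla u(X_q,q)]|\le C\omega(q).
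\end{equation}
The quantities $v$ and $g$ have disappeared on differentiation. Inserting (\ref{bX}) into (\ref{Y}) gives $|\partial^mY|\le C\omega(t)$, which is (\ref{bY}).

The response is $J_r=z_t$, where $z_q=0$ for $q<r$ and
\begin{equation}\label{volt}
z_q=I+\int_r^q[\Lag((\nabla u)z)]_{q'}\,\ud q'\qquad(r\le q\le t).
\end{equation}
This integral operator has norm at most $\frac12$ for the norm $\sup\ue^{-\lambda(q-r)}|z_q|$. It involves $\nabla u(X_q,q)$ only for $q\ge r$. There, by (\ref{bX}), a derivative of order $j$ of this coefficient is at most $C\ue^{j\lambda(t-r)}\ue^{-(r-r_*)_+/2\ep}$. Leibniz's rule and induction bound the norm of $\partial^mz$ by $C\ue^{m\lambda(t-r)}\ue^{-(r-r_*)_+/2\ep}$. Substituting these bounds in the right-hand side of (\ref{volt}), differentiated $m$ times, yields (\ref{bJ}).

\section{Smoothing estimates}\label{app:B}

To prove (S1), use (\ref{bJ}) to fix $t_0\le1$ such that $|J_r-I|\le\frac14$ for $t-r\le t_0$. Take $\ep_0\le t_0$ and put $t_1=\min(a,t_0)$. The vector $Z=(B_t-B_{t-t_1})/\sqrt{t_1}$ is a standard Gaussian, and $\eta=\eta^\circ+\zeta Z$ with $\eta^\circ$ independent of $Z$ and
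\[
\zeta_r=(2\kappa/t_1)^{1/2}\big(1-\ue^{-(r-t+t_1)/\ep}\big)_+,\qquad \sigma_1:=\int\zeta_r\,\ud r\asymp\sigma .
\]
At fixed $\eta^\circ$ we have $\partial X_t/\partial Z=\int\zeta_rJ_r\,\ud r$. The derivative in $Z$ of a functional evaluated at $(X_t,\eta)$ is $\int\zeta_r(\partial_r+J_r^{\mathsf T}\nabla)\,\ud r$. By (\ref{bJ}) and (\ref{sm}), the $k$th derivatives in $Z$ of $X_t$ and of $F$ are therefore $O(\sigma^k)$. Thus the map $\Theta(Z)=X_t/\sigma_1$ has a Jacobian within $\frac14$ of $I$, and bounded higher derivatives.

For any map whose Jacobian is within $\frac12$ of $I$, ordinary integration by parts gives
\begin{equation}\label{ibp}
\av{H\,(\partial_i\varphi)(\Theta)}=\av{\varphi(\Theta)\,(Z_j-\partial_{Z_j})\big[H\,(\nabla\Theta)^{-1}_{ji}\big]}.
\end{equation}
Iterating, we obtain $|\av{F\,\partial^\gamma\varphi(X_t)}|\le C\sigma^{-|\gamma|}\|\varphi\|_\infty$ for every $\gamma$. This is (S1).

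To prove (S2), measure lengths in units of $\sigma$ and times in $[t-\hat a,t]$ in units of $\hat a$. By (\ref{bY}) and (\ref{Kb}), $A_0$ then generates a diffusion $\Xi$ on a unit time interval with the following properties. The noise matrix, and all spatial derivatives of order $\ge1$ of the drift and of the noise matrix, are uniformly bounded. The noise is uniformly elliptic on the second half of the interval, because $\chi(a/2)\ge\chi(a)/4$.

We use two standard results on such diffusions, whose constants depend only on these bounds.
\begin{itemize}
\item[(i)] The solution is a flow of diffeomorphisms. Its derivatives with respect to the initial point, and its inverse Jacobian matrix, have moments of all orders, bounded uniformly in the initial point \cite[ch.~4]{Kun}.
\item[(ii)] Over an interval of length $\frac12$ on which the noise is uniformly elliptic, $|\av{H\,\partial^\gamma\varphi(\Xi)}|\le C\|\varphi\|_\infty$ for every $\gamma$ and every polynomial $H$ in those derivatives. This is Malliavin's integration by parts; see \cite{KS} and \cite[\S\S\,2.1--2.3]{Nua}.
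\end{itemize}
The function $G\phi$ is the average of the push-forward of $\phi$ by the flow. The chain rule expresses $\partial^\gamma$ of a push-forward through push-forwards of the derivatives of $\phi$, weighted by polynomials in the quantities in (i). It also expresses the push-forward of $\partial^\gamma\phi$ through derivatives of weighted push-forwards of $\phi$. With (i), this proves the first part of (S2) for both signs of $k$. Moving all derivatives onto a test function and applying (ii) on the second half of the interval proves the second part.

The same argument applies to $\bar G$, with $\chi$ replaced by 1. In dual form it shows that the backward equation for $\bar A_0$ turns a bounded function, after a time $\tau\le T$, into one with $j$th derivatives $O((\kappa\tau)^{-j/2})$. By (i), the backward equation for $A_0$ preserves such bounds over bounded times.

\section{The joint density}\label{app:C}

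Put $\ell=\kappa\chi/\sqrt{Q_t}\asymp\mu^{1/2}$. By (S1), the gradient term in (\ref{joint}) has norm $O(\ell/\sigma)=O(1)$. The claim is thus trivial if $\ep/\hat a$ is bounded below. We may assume that this ratio is smaller than any convenient constant, so that $\theta=\ep$, $Q_t\asymp\kappa/\ep$ and $\ell^2/\sigma^2\asymp\ep/\hat a$.

The standard Gaussian vector $Z_2=\eta_t/\sqrt{Q_t}$ has correlation $c_1=O((\ep/\hat a)^{1/2})$ with the vector $Z$ of appendix~\ref{app:B}. Put $Z_1=(Z-c_1Z_2)/(1-c_1^2)^{1/2}$. Then $\eta=\eta^\circ+\zeta^1Z_1+\zeta^2Z_2$, with a new $\eta^\circ$ independent of $Z_1$ and $Z_2$, and
\[
\zeta^2_r=Q(r,t)/\sqrt{Q_t},\qquad \zeta^1=(\zeta-c_1\zeta^2)/(1-c_1^2)^{1/2}.
\]
Both directions are $O(\sqrt{Q_t})$. By (\ref{bJ}), the matrix $\sigma_1^{-1}\partial X_t/\partial Z_1$ is within $\frac14+O(\ep/\hat a)$ of $I$. Also $\partial X_t/\partial Z_2=\ell(I+\ep F)$, where $F$ has short memory. Each further derivative in $Z_1$ or $Z_2$ brings a factor $O(\sigma)$ or $O(\ell)$ respectively.

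First we replace the slip $w$ by $\eta_t$. Their difference is $\Delta=Y(X_t,\eta)-Y(X_t,0)$, whose derivatives in $(Z_1,Z_2)$ are $O(\sigma)=O(\sqrt{\ep Q_t})$. For $0\le z\le1$, the map
\[
(Z_1,Z_2)\mapsto\big(X_t/\sigma_1,\ (\eta_t+z\Delta)/\sqrt{Q_t}\,\big)
\]
thus has a Jacobian within $\frac12$ of the identity, and bounded second derivatives. Write $\Delta=\int Y^i_r\eta^i_r\,\ud r$ as in the closure step. By (\ref{bY}), $\Delta$ and its first derivatives in $(Z_1,Z_2)$ have root mean square $O(\ep\sqrt{Q_t})$. Formula (\ref{ibp}) in dimension $2d$ then gives
\[
\Big|\frac{\ud}{\ud z}\av{\varphi(X_t,\eta_t+z\Delta)}\Big|\le C\ep\|\varphi\|_\infty .
\]
The densities of $(X_t,w)$ and $(X_t,\eta_t)$ therefore differ by $O(\ep)$ in $L^1$.

Next let $P_y$ be the density of $X_t$ conditional on $Z_2=y$. Using (\ref{ibp}) in the variable $Z_1$ alone, we obtain, in $L^1$ and uniformly in $y$,
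\[
\nabla_yP_y=-\ell\,\nabla P_y+O(\ep\ell/\sigma),\qquad \nabla_y\nabla_yP_y=O(\ell^2/\sigma^2),\qquad \nabla_y\nabla P_y=O(\ell/\sigma^2).
\]
Taylor's formula gives $P_y=P_0-\ell\,y\cdot\nabla P_0+O((1+|y|^2)\ep/\hat a)$. Averaging over $y$, and using the third bound for the gradient, shows that $P_0$ and $\ell\nabla P_0$ differ from $P^{s,v}$ and $\ell\nabla P^{s,v}$ by $O(\ep/\hat a)$. Multiplying by the Gaussian density of $y=\eta_t/\sqrt{Q_t}$ and integrating proves (\ref{joint}).

\end{document}
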